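\documentclass[11pt,reqno]{amsart}
\usepackage{mathrsfs,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dir}{\mathrm{Dir}}
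\newcommand{\Bet}{\mathrm{Beta}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A maximum principle for stochastic exchange models]
{A maximum principle for the spectral gap\\ of stochastic exchange models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Quattropani and Sau bounded the polynomial eigenvalues of a stochastic
exchange model from below by an explicit multiple of the spectral gap of one
random walk. We give a short proof of their theorem, with the same constant, on
arbitrary graphs, without reversibility, and allowing infinite jump rates. We
evaluate a left eigenvector of the generator on powers of linear forms, divide
by a variance, and read the eigenvalue equation at a point where this ratio has
largest modulus. The proof uses no particle system, no semigroup, and no
invariant measure other than that of the walk. The spectral gap bounds for the
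Kipnis--Marchioro--Presutti (KMP) model, the harmonic process (HP) and the
immediate exchange model (IEM) follow. One more paragraph recovers the
degree-two reduction of Caputo, Quattropani and Sau.
\end{abstract}
\maketitle

\section{Introduction. From KMP to a maximum principle}\label{sec:intro}

\subsection{The KMP model}
Let $G$ be a graph on $V=\{1,\dots,n\}$, $n\ge2$, with conductances
$c_{xy}=c_{yx}\ge0$. Attach a weight $\alpha_x>0$ to each vertex, and put
$|\alpha|\eqdef\sum_x\alpha_x$. The KMP model \cite{KMP} is a Markov process on
\[
\Omega\eqdef\Big\{\eta\in[0,1]^V:\ \sum_{x\in V}\eta_x=1\Big\}.
\]
At rate $c_{xy}$, the vertices $x$ and $y$ pool their masses; then $x$ receives
a fraction $U\sim\Bet(\alpha_x,\alpha_y)$ of the pool, and $y$ receives the rest.
The generator $\cL$ is symmetric with respect to the Dirichlet law
$\mu=\Dir(\alpha)$, whose density on $\Omega$ is proportional to
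$\prod_x\eta_x^{\alpha_x-1}$.

The spectral gap $\gap(G,\alpha)$ is the infimum of $-\mu(f\cL f)/\Var_\mu(f)$
over nonconstant real polynomials $f$. The same infimum over linear $f$, denoted
by $\gap_1(G,\alpha)$, is the spectral gap of a random walk on $V$. Both vanish
if $G$ is disconnected, so we take $G$ connected.

\subsubsection{Earlier work on the spectral gap}
The gap was first analyzed on the complete graph \cite{Jan,CCL,Cap} and on the
segment \cite{GKS,CLL}. Kim, Quattropani and Sau then obtained a comparison
that holds in every geometry.

\begin{theorem}[KMP; {\cite[Theorem 1.1]{KQS}}]\label{th:KMP}
For every $G$ and $\alpha$,
\begin{equation}\label{eq:three}
(1\wedge\gamma)\,\gap_1(G,\alpha)\le\gap(G,\alpha)\le\gap_1(G,\alpha),
\qquad
\gamma\eqdef\Big(1+\frac1{|\alpha|}\Big)\min_{c_{xy}>0}q_{xy},
\end{equation}
where $q_{xy}=(\alpha_x+\alpha_y)/(\alpha_x+\alpha_y+1)$. For this model,
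$\gamma\le1$.
\end{theorem}

They deduce it from their main theorem, an eigenvalue bound for general exchange
models (Theorem \ref{th:main} below). The purpose of this note is to prove that
bound in a simpler way.

The closest later work is by Caputo, Quattropani and Sau \cite{CQS}. They show
that the KMP gap on any weighted hypergraph is attained in degree at most two
\cite[Theorem 1.1]{CQS}, and they carry the lower bound in \eqref{eq:three} over
to hypergraphs \cite[Theorem 1.4]{CQS}. They also extend the degree-two
reduction to a broad class of exchange models, non-reversible ones included, and
to the associated particle systems.

\subsection{Proof strategy and comparison}\label{sec:strategy}
An exchange update has the form $\eta\mapsto\eta R$, for a stochastic matrix $R$.
Letting the same matrices act on column vectors, $\theta\mapsto R\theta$, defines
the \emph{hidden parameter model} \cite{DFG,GRT}, on which both \cite{KQS} and
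\cite{CQS} rely. We keep the central idea of \cite{KQS}, which is to compare an
eigenfunction $g$ of this model with the spatial variance of $\theta$. The three
steps that implement it change as follows.
\begin{enumerate}[(i)]
\item \emph{Finding $g$.} In \cite[Section 3 and Lemma 4.1]{KQS}, this requires
a $k$-particle system, its irreducibility, its invariant measure and its time
reversal, together with annihilation and creation operators, a family of duality
functions, and an argument on Jordan chains. We replace all of this by the formula
\[
g(\theta)=\ell\big(\eta\mapsto(\eta\theta)^k\big),
\]
where $\ell$ is a left eigenvector of $\cL$ (Lemma \ref{lem:dual}). This is the
main saving.
\item \emph{Bounding the eigenvalue.} Following \cite{CW}, the proof in
\cite{KQS} runs the Feller semigroup of the hidden parameter model, applies
Gr\"onwall's inequality, and lets $t\to\infty$. We evaluate the generator at a
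single point (Lemma \ref{lem:max}). No process has to be constructed, so infinite
jump rates need no extra work.
\item \emph{Computing the drift of the variance.} In \cite[Lemma 4.3]{KQS}, the
second moment and the squared mean are expanded separately, and the
non-reversible terms are then cancelled. We reach the same identity by expanding
in the increment $R\theta-\theta$, which has at most two nonzero entries
(Lemma \ref{lem:var}).
\end{enumerate}
This step-by-step comparison concerns \cite{KQS}. For \cite{CQS}, we rely on the
account in its abstract and introduction, which describe an approach through the
hidden model and particle-system intertwinings. Individual steps below may have
counterparts in that paper. No result of either paper is used in our proofs.

The tools themselves are classical. The pairing $\eta\theta$ underlies the
duality of linear systems, such as the potlatch and smoothing processes
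\cite[Chapter IX]{Lig}. Bounding eigenvalues by means of a positive supersolution
goes back to Barta \cite{Bar} and, without self-adjointness, to Protter and
Weinberger \cite{PW}. The supremum of a transform divided by a quadratic form is
familiar from the Fourier metric of \cite{GTW}. Weighted variances serve as
Lyapunov functions for random averaging in \cite{TN}.

\subsection{Two further models: HP \& IEM}
In the HP, for each ordered pair $(x,y)$, the vertex $x$ keeps a fraction $u$ of
its mass and sends the rest to $y$, at rate
$c_{xy}\,u^{\alpha_x-1}(1-u)^{-1}\dd u$. The IEM has a further parameter
$0<\kappa<\min_x\alpha_x$. At rate $c_{xy}$, the vertices $x$ and $y$ keep
independent fractions of their masses, with laws $\Bet(\alpha_x-\kappa,\kappa)$
and $\Bet(\alpha_y-\kappa,\kappa)$, and swap the remainders.

\begin{theorem}[HP and IEM; {\cite[Theorems 1.2 and 1.3]{KQS}}]\label{th:HPIEM}
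The bounds \eqref{eq:three} hold for the HP and for the IEM with, respectively,
\[
q_{xy}=\frac{\alpha_x}{\alpha_x+1}+\frac{\alpha_y}{\alpha_y+1}
\qquad\text{and}\qquad
q_{xy}=\frac{\alpha_x-\kappa}{\alpha_x+1}+\frac{\alpha_y-\kappa}{\alpha_y+1}.
\]
\end{theorem}

\subsection{Organization of the paper}
The general theorems are stated in Section \ref{sec:setting}. The whole proof of
the eigenvalue bound is in Sections \ref{sec:hidden} and
\ref{sec:max}--\ref{sec:proof-main}. The reversible case and the degree-two
reduction occupy Sections \ref{sec:proof-rev} and \ref{sec:two}. We return to
the three examples in Section \ref{sec:examples}.

\section{General setting and main results}\label{sec:setting}

\subsection{Stochastic exchange models}
We view $\eta\in\Omega$ as a row vector and $\theta\in\R^V$ as a column vector,
so that $\eta\theta=\sum_x\eta_x\theta_x$. For $b\in\R$, the vector $\theta+b$
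has entries $\theta_x+b$. For $x\ne y$ and $u,v\in[0,1]$, let $R=R^{uv}_{xy}$ be
the stochastic matrix defined by
\begin{equation}\label{eq:R}
(R\theta)_x=u\theta_x+(1-u)\theta_y,\qquad
(R\theta)_y=(1-v)\theta_x+v\theta_y,
\end{equation}
and $(R\theta)_z=\theta_z$ for $z\ne x,y$. A model is specified by Borel measures
$(\beta_{xy})_{x\neq y}$ on $[0,1]^2$, possibly of infinite mass. Let $\nu$ be
the sum of their images under the maps $(u,v)\mapsto R^{uv}_{xy}$. The generator
is
\begin{equation}\label{eq:gen}
\cL f(\eta)\eqdef\int\nu(\dd R)\,\{f(\eta R)-f(\eta)\},\qquad\eta\in\Omega.
\end{equation}
Since $R^{uv}_{xy}=R^{vu}_{yx}$, we may merge the two orientations of each edge.
With $\bar\beta_{xy}(\dd u,\dd v)\eqdef
\beta_{xy}(\dd u,\dd v)+\beta_{yx}(\dd v,\dd u)$, we have
\[
\int\nu(\dd R)\,F(R)=\sum_{x<y}\int F(R^{uv}_{xy})\,\dd\bar\beta_{xy}.
\]

\subsection{Assumptions and first properties}

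\begin{assumption}\label{ass}
The rates $r_{xy}\eqdef\int(1-u)\,\dd\bar\beta_{xy}$, $x\ne y$, are finite, and
the random walk on $V$ with these rates is irreducible.
\end{assumption}

Note that $r_{yx}=\int(1-v)\,\dd\bar\beta_{xy}$. Finiteness of the rates is
equivalent to \cite[Assumption 2.3]{KQS}. Irreducibility is weaker than
\cite[Assumption 2.5]{KQS}, which requires it of the smaller rates
$\int u(1-u)\,\dd\bar\beta_{xy}$.

Let $\sP_k$ be the space of complex polynomial functions on $\Omega$ of degree at
most $k$, and let $\sP\eqdef\bigcup_k\sP_k$. Finiteness of the rates means that
\begin{equation}\label{eq:int}
\int\nu(\dd R)\,\|R-I\|<\infty.
\end{equation}
For $f\in\sP_k$, the integrand in \eqref{eq:gen} is an element of $\sP_k$ with
supremum norm $O(\|R-I\|)$. The integral thus converges absolutely in this
finite-dimensional space, and $\cL\sP_k\subset\sP_k$.

By \eqref{eq:R}, the generator of the walk is the matrix
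$A\eqdef\int\nu(\dd R)\,(R-I)$. Let $\pi>0$ be its invariant law, and write
$\Var_\pi$ and $\Cov_\pi$ for variance and covariance under $\pi$. As for any
finite Markov chain, $\pi A=0$ gives the Dirichlet form
\begin{equation}\label{eq:dir}
\cE(\theta)\eqdef-\Cov_\pi(\theta,A\theta)
=\sum_{x<y}\pi_{xy}\,(\theta_x-\theta_y)^2,
\qquad \pi_{xy}\eqdef\frac{\pi_xr_{xy}+\pi_yr_{yx}}2.
\end{equation}
Let $\gap_\RW(\cL)$ be the minimum of $\cE(\theta)/\Var_\pi(\theta)$ over
nonconstant $\theta\in\R^V$.

\subsection{Main results}
We work under Assumption \ref{ass}. The constant of \cite{KQS} is
\[
\gamma(\cL)\eqdef\min_{\pi_{xy}>0}\frac{\chi_{xy}+\sigma_{xy}}{\pi_{xy}},
\]
where
\begin{align*}
\chi_{xy}&\eqdef\int\{\pi_x\,u(1-u)+\pi_y\,v(1-v)\}\,\dd\bar\beta_{xy},\\
\sigma_{xy}&\eqdef\int\{\pi_x(1-u)-\pi_y(1-v)\}^2\,\dd\bar\beta_{xy}.
\end{align*}

\begin{theorem}\label{th:main}
Let $k\ge2$ and $\lambda\in\C$. If $\cL f=-\lambda f$ for some
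$f\in\sP_k\setminus\sP_{k-1}$, then
\[
\Re\lambda\ge\gamma(\cL)\,\gap_\RW(\cL).
\]
\end{theorem}

\begin{remark}
The hypothesis holds whenever $\lambda$ is an eigenvalue of $-\cL$ on $\sP_k$ and
not on $\sP_{k-1}$. That case is \cite[Theorem 2.8]{KQS}. Here $\lambda$ is
allowed to occur in lower degree as well.
\end{remark}

\begin{theorem}[Reversible; {\cite[Theorem 2.11]{KQS}}]\label{th:rev}
Suppose that $\cL|_{\sP}$ is symmetric in $L^2(\mu)$, where $\mu=\Dir(\alpha)$.
Then the closure of $-\cL|_{\sP}$ is self-adjoint and nonnegative, and has an
orthonormal basis of polynomial eigenfunctions. The bottom $\gap(\cL)$ of its
spectrum on mean-zero functions satisfies
\[
(1\wedge\gamma(\cL))\,\gap_\RW(\cL)\le\gap(\cL)\le\gap_\RW(\cL).
\]
\end{theorem}

Section \ref{sec:two} shows in addition that $\gap(\cL)$ is attained. It is
therefore the second smallest eigenvalue, counted with multiplicity.

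\section{Hidden parameter models and their eigenfunctions}\label{sec:hidden}

For polynomials $g:\R^V\to\C$, define
\[
\sL g(\theta)\eqdef\int\nu(\dd R)\,\{g(R\theta)-g(\theta)\},
\]
which converges by \eqref{eq:int}. Stochastic matrices map the cube $[0,1]^V$
into itself. Hence, for a real polynomial $h$ and a point $\theta\in[0,1]^V$,
\begin{equation}\label{eq:pos}
h\ge0\ \text{on}\ [0,1]^V,\quad h(\theta)=0
\qquad\Longrightarrow\qquad\sL h(\theta)\ge0.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $k$ and $\lambda$ be as in Theorem \ref{th:main}. There is a polynomial
$g\not\equiv0$ on $\R^V$ such that
\begin{equation}\label{eq:g}
\sL g=-\lambda g,\qquad
g(a\theta+b)=a^kg(\theta)\quad\text{for all }a,b\in\R,\ \theta\in\R^V.
\end{equation}
\end{lemma}

\begin{proof}
The class of $f$ is an eigenvector of $\cL$ on $\sP_k/\sP_{k-1}$. A matrix and
its transpose have the same eigenvalues, so there is a linear functional
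$\ell\ne0$ on $\sP_k$ that vanishes on $\sP_{k-1}$ and satisfies
$\ell\circ\cL=-\lambda\ell$. Set
\begin{equation}\label{eq:transform}
g(\theta)\eqdef\ell(p_\theta),\qquad p_\theta(\eta)\eqdef(\eta\theta)^k.
\end{equation}
Up to multinomial factors, the coefficients of $g$ are the values of $\ell$ on
the monomials of degree $k$. These monomials span $\sP_k$, because
$\sum_x\eta_x=1$. Hence $g\not\equiv0$.

Next, $p_{a\theta+b}(\eta)=(a\,\eta\theta+b)^k$, so that
$p_{a\theta+b}-a^kp_\theta\in\sP_{k-1}$. This gives the second identity in
\eqref{eq:g}. Finally, $p_{R\theta}(\eta)=p_\theta(\eta R)$ gives
\begin{equation}\label{eq:intertwine}
\sL g(\theta)=\ell\Big(\int\nu(\dd R)\,\{p_{R\theta}-p_\theta\}\Big)
=\ell(\cL p_\theta),
\end{equation}
and the right-hand side equals $-\lambda g(\theta)$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The maximum principle}\label{sec:max}
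Call a real quadratic form $W$ on $\R^V$ a \emph{control function} if it is
invariant under the shifts $\theta\mapsto\theta+b$ and positive on nonconstant
vectors. For Theorem \ref{th:main}, only $W=\Var_\pi$ is needed.

\begin{lemma}\label{lem:max}
Let $g\not\equiv0$ be a polynomial satisfying \eqref{eq:g} with $k\ge2$. If $W$
is a control function and $\sL W\le-\varrho W$ for some $\varrho\in\R$, then
$\Re\lambda\ge\varrho$.
\end{lemma}

\begin{proof}
Consider the compact set
\[
K\eqdef\{\theta\in\R^V:\ \textstyle\min_x\theta_x=0,\ \max_x\theta_x=1\},
\]
on which $W>0$. Every vector has the form $a\theta+b$ with $\theta\in K$, and
$0\le a\le1$ suffices for vectors in $[0,1]^V$. In particular, $g\not\equiv0$ on
$K$. Let $\theta^*$ maximize $|g|/W$ on $K$, and multiply $g$ by a complex
constant so that $g(\theta^*)=W(\theta^*)$. For $\theta\in K$ and $0\le a\le1$,
\[
|g(a\theta+b)|=a^k|g(\theta)|\le a^2W(\theta)=W(a\theta+b).
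\]
Thus $h\eqdef W-\Re g$ is nonnegative on $[0,1]^V$ and vanishes at $\theta^*$.
By \eqref{eq:pos},
\[
0\le\sL h(\theta^*)=\sL W(\theta^*)+\Re\big(\lambda g(\theta^*)\big)
\le(\Re\lambda-\varrho)\,W(\theta^*).\qedhere
\]
\end{proof}

\subsection{Drift of the variance}

\begin{lemma}\label{lem:var}
For all $\theta\in\R^V$,
\[
\sL\Var_\pi(\theta)=-\sum_{x<y}(\chi_{xy}+\sigma_{xy})(\theta_x-\theta_y)^2.
\]
\end{lemma}

\begin{proof}
Put $\delta\eqdef R\theta-\theta$, so that
\[
\Var_\pi(R\theta)-\Var_\pi(\theta)=2\,\Cov_\pi(\theta,\delta)+\Var_\pi(\delta).
\]
Since $\int\nu(\dd R)\,\delta=A\theta$, the first term integrates, by
\eqref{eq:dir}, to
\[
-2\cE(\theta)=-\sum_{x<y}(\theta_x-\theta_y)^2
\int\{\pi_x(1-u)+\pi_y(1-v)\}\,\dd\bar\beta_{xy}.
\]
For $R=R^{uv}_{xy}$, we have $\delta_x=(1-u)(\theta_y-\theta_x)$ and
$\delta_y=(1-v)(\theta_x-\theta_y)$, and the other entries vanish. Therefore
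\[
\Var_\pi(\delta)=(\theta_x-\theta_y)^2
\Big[\pi_x(1-u)^2+\pi_y(1-v)^2-\{\pi_x(1-u)-\pi_y(1-v)\}^2\Big].
\]
Integrate and add, using $(1-u)-(1-u)^2=u(1-u)$ and the same identity for $v$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof-main}
We have $\chi_{xy}+\sigma_{xy}\ge\gamma(\cL)\,\pi_{xy}$ for all $x\neq y$, and
$\gamma(\cL)\ge0$. So Lemma \ref{lem:var} yields
\[
\sL\Var_\pi\le-\gamma(\cL)\,\cE\le-\gamma(\cL)\,\gap_\RW(\cL)\,\Var_\pi.
\]
Apply Lemma \ref{lem:max} to $W=\Var_\pi$ and the polynomial $g$ of
Lemma \ref{lem:dual}.\qed

\subsection{Proof of Theorem \ref{th:rev}}\label{sec:proof-rev}
Since $\mu$ has full support in the compact set $\Omega$, the space $\sP$ embeds
densely in $L^2(\mu)$. By symmetry, $\cL$ preserves the finite-dimensional spaces
$\sH_k\eqdef\sP_k\cap\sP_{k-1}^\perp$, $k\ge1$. Diagonalizing it on each of them
and adding the function $1$, we get an orthonormal eigenbasis of $L^2(\mu)$ whose
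linear span is $\sP$. The closure of $-\cL|_\sP$ is the corresponding
self-adjoint diagonal operator, and $\gap(\cL)$ is the infimum of its eigenvalues
on $\sH_1,\sH_2,\dots$

On $\sH_k$ with $k\ge2$, all eigenvalues are at least
$\gamma(\cL)\,\gap_\RW(\cL)\ge0$, by Theorem \ref{th:main}. It remains to show
that the smallest eigenvalue on $\sH_1$ is $\gap_\RW(\cL)$.

For $f(\eta)=\eta\theta$, we have $\cL f(\eta)=\eta A\theta$. Symmetry gives
$\mu(\cL f)=0$ for every $\theta$. The mean $\alpha/|\alpha|$ of $\mu$ is thus
invariant for the walk, and equals $\pi$. The covariance matrix of the Dirichlet
law then reads
\[
\Cov_\mu(\eta\theta,\eta\theta')=\frac{\Cov_\pi(\theta,\theta')}{1+|\alpha|},
\qquad\theta,\theta'\in\R^V.
\]
Taking $\theta'=A\theta$ and $\theta'=\theta$, we obtain
$-\mu(f\cL f)/\Var_\mu(f)=\cE(\theta)/\Var_\pi(\theta)$ for nonconstant $\theta$.
The minimum of this ratio is $\gap_\RW(\cL)$.\qed

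\subsection{A by-product: reduction to degree two}\label{sec:two}
This subsection is not needed for the bounds above. It recovers the reduction of
\cite{CQS} from another choice of $W$ in Lemma \ref{lem:max}. The construction of
$W$ is a standard resolvent argument for cross-positive operators; cf.\
\cite{SV}. Observe that Lemmas \ref{lem:dual} and \ref{lem:max} use neither
irreducibility nor the two-site form of $R$.

\begin{proposition}\label{pr:two}
Let $\nu$ be any Borel measure on stochastic matrices that satisfies
\eqref{eq:int}, and define $\cL$ by \eqref{eq:gen}. Let $\lambda_2$ be the
smallest real part of an eigenvalue of $-\cL$ on $\sP_2/\sP_1$. If
$\cL f=-\lambda f$ with $f\in\sP\setminus\sP_1$, then $\Re\lambda\ge\lambda_2$.
\end{proposition}

\begin{proof}
Let $\sQ$ be the space of shift-invariant quadratic forms on $\R^V$ with complex
coefficients. For $k=2$, the map $\ell\mapsto g$ in \eqref{eq:transform} injects
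the dual of $\sP_2/\sP_1$ into $\sQ$, and both spaces have dimension $\binom n2$.
By \eqref{eq:intertwine}, it identifies the transpose of $\cL$ with $\sL|_\sQ$.
Fix a control function $Q$, say $Q(\theta)=\sum_{x<y}(\theta_x-\theta_y)^2$. Then
\[
W_\varrho\eqdef(-\sL-\varrho)^{-1}Q\in\sQ,\qquad\varrho<\lambda_2,
\]
is well defined, real, and continuous in $\varrho$. Moreover
$|\varrho|W_\varrho\to Q$ as $\varrho\to-\infty$, so $\min_KW_\varrho>0$ for very
negative $\varrho$. This minimum never equals zero: otherwise $W_\varrho\ge0$
everywhere, and at a minimizer $\theta\in K$ we would get
$0\le\sL W_\varrho(\theta)=-Q(\theta)<0$ from \eqref{eq:pos}. Hence each
$W_\varrho$ is a control function, and $\sL W_\varrho\le-\varrho W_\varrho$.
Apply Lemmas \ref{lem:dual} and \ref{lem:max}, and let $\varrho\uparrow\lambda_2$.
\end{proof}

If $\cL$ is symmetric in $L^2(\Dir(\alpha))$, then $\lambda_2$ is the smallest
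eigenvalue on $\sH_2$, so $\gap(\cL)$ is attained on $\sH_1$ or on $\sH_2$. A KMP
update of a block of any size multiplies $\eta$ by a random stochastic matrix.
This conclusion therefore contains \cite[Theorem 1.1]{CQS}.

\section{Examples. Proofs of Theorems \ref{th:KMP} and \ref{th:HPIEM}}
\label{sec:examples}

We check that each model is reversible for $\mu=\Dir(\alpha)$, which is well
known, and then evaluate $\gamma(\cL)$.

\subsection{Rates and reversibility}
For the KMP model, $\bar\beta_{xy}$ is $c_{xy}$ times the law of $(U,1-U)$, with
$U\sim\Bet(\alpha_x,\alpha_y)$. An update resamples $(\eta_x,\eta_y)$ from $\mu$
conditioned on the other coordinates, and is therefore reversible.

For the HP,
\[
\bar\beta_{xy}(\dd u,\dd v)=c_{xy}\Big\{
\frac{u^{\alpha_x-1}}{1-u}\,\dd u\,\delta_1(\dd v)
+\delta_1(\dd u)\,\frac{v^{\alpha_y-1}}{1-v}\,\dd v\Big\}.
\]
Fix the other coordinates. Under $\mu$, the jump of $(\eta_x,\eta_y)$ from
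$(s+m,t)$ to $(s,t+m)$ and the reverse jump have the same flux density,
proportional to $s^{\alpha_x-1}t^{\alpha_y-1}/m$. This is detailed balance.

For the IEM, $\bar\beta_{xy}=c_{xy}\,
\Bet(\alpha_x-\kappa,\kappa)\otimes\Bet(\alpha_y-\kappa,\kappa)$. If
$\eta\sim\mu$, splitting $\eta_x$ and $\eta_y$ into their kept and swapped parts
produces a Dirichlet vector in which both swapped parts have parameter $\kappa$.
The swap is a measure-preserving involution of this vector, which gives
reversibility.

\subsection{The constants}
If $U\sim\Bet(a,b)$, then
\[
\mathbb E[1-U]=\frac b{a+b},\qquad
\mathbb E[U(1-U)]=(a+b)\Var(U)=\frac{ab}{(a+b)(a+b+1)}.
\]
These moments, and direct integration for the HP, give the table below. The
column of rates shows that Assumption \ref{ass} holds and that
$\pi=\alpha/|\alpha|$.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
 & r_{xy}/c_{xy} & |\alpha|\,\pi_{xy}/c_{xy}
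 & |\alpha|\,\chi_{xy}/c_{xy}=|\alpha|^2\sigma_{xy}/c_{xy}\\ \hline
\text{KMP} & \dfrac{\alpha_y}{\alpha_x+\alpha_y}
 & \dfrac{\alpha_x\alpha_y}{\alpha_x+\alpha_y}
 & \dfrac{\alpha_x\alpha_y}{\alpha_x+\alpha_y+1}\\
\text{HP} & \dfrac1{\alpha_x} & 1
 & \dfrac{\alpha_x}{\alpha_x+1}+\dfrac{\alpha_y}{\alpha_y+1}\\
\text{IEM} & \dfrac\kappa{\alpha_x} & \kappa
 & \dfrac{\kappa(\alpha_x-\kappa)}{\alpha_x+1}
  +\dfrac{\kappa(\alpha_y-\kappa)}{\alpha_y+1}
\end{array}
\]
To evaluate $\sigma_{xy}$ for the KMP model and the IEM, note that
$\alpha_x(1-u)-\alpha_y(1-v)$ is centered, so its second moment is a variance.

In each row, $(\chi_{xy}+\sigma_{xy})/\pi_{xy}=(1+1/|\alpha|)\,q_{xy}$. Hence
$\gamma(\cL)$ is the constant $\gamma$ in \eqref{eq:three}. We saw in
Section \ref{sec:proof-rev} that $\gap_1(G,\alpha)=\gap_\RW(\cL)$, so
Theorem \ref{th:rev} gives \eqref{eq:three} for all three models. For the KMP
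model, $\gamma\le1$ because $\alpha_x+\alpha_y\le|\alpha|$.\qed

\end{document}
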